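\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\hx}{\hat{x}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Random-order Contention Resolution under Edge Arrivals:\\ Tightness for Triangle-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Random-order Contention Resolution Schemes (RCRS) for matchings whose edges arrive one at a time. No such scheme is better than $1/2$-selectable. This bound has been attained on trees and in the limit of vanishing edge values, but for arbitrary edge values the best published guarantees are below $0.48$, even on bipartite graphs. We design a $1/2$-selectable RCRS for every \emph{triangle-free} graph and every fractional matching, which is tight. It can be implemented in polynomial time with an arbitrarily small loss.

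We build on the exact selection framework of MacRury and Ma. Their analysis for trees needs the endpoints of an edge to be non-negatively correlated, which can fail once there are cycles. We bound the negative correlation of the greedy process explicitly, with no assumption on the edge values. We then pay for it by giving each edge its own selection function: edges which cause correlation are selected later, and edges which suffer from it are selected earlier. Whether $1/2$ is attainable on graphs with triangles remains open.
\end{abstract}

\section{Introduction}

In a prophet inequality problem, independent random valuations are revealed one by one. An online algorithm must decide on the spot which elements to keep, and it is compared to the best feasible set in hindsight. We consider the case where the elements are the edges of a simple graph $G=(V,E)$ and the feasible sets are its matchings.

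\textbf{Reduction to contention resolution.}
A standard way to attack this problem is to solve a fractional relaxation and round it online \cite{FSZ,EFGT}. The rounding problem starts from a \emph{fractional matching} $x=(x_e)_{e\in E}$, that is, a non-negative vector with
\begin{equation}\label{eq:poly}
\sum_{e\ni v}x_e\le 1\qquad\forall v\in V.
\end{equation}
Each edge $e$ is \emph{active} independently with probability $x_e$, and its state is revealed when it arrives. A contention resolution scheme builds a matching out of active edges, and its decisions are immediate and final. It is \emph{$\alpha$-selectable} if it selects every edge $e$ with probability at least $\alpha x_e$.

\textbf{Random-order edge arrivals.}
An RCRS is a scheme for edges which arrive in uniformly random order. Equivalently, each edge has an independent uniform arrival time $Y_e\in[0,1]$. MacRury, Ma and Grammel \cite{MMG} proved that no RCRS is better than $1/2$-selectable, even on complete bipartite graphs. They also gave the best guarantees we know of for arbitrary edge values: $0.474$ on general graphs, and a slightly larger constant, still below $0.48$, on bipartite graphs. The value $1/2$ is attained on trees \cite{MM}, and asymptotically as $\max_e x_e\to0$ \cite{MMN}. In both cases the two endpoints of an arriving edge are, in effect, independent. The question is whether $1/2$ survives when they are not.

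\subsection{New Framework: A Selection Function for Each Edge}\label{sec:framework}

The framework of MacRury and Ma \cite{MM} fixes a \emph{selection function} $c$, and selects an active edge arriving at time $t$ with probability exactly $c(t)$. This is possible as long as both endpoints are unmatched with probability at least $c(t)$. Throughout the paper, let
\[
m(t):=\frac{t}{1+t},\qquad q(t):=1-m(t)=\frac1{1+t}.
\]
If $c=m'=q^2$, then each vertex is unmatched at time $t$ with probability at least $q(t)$. On a tree the endpoints are independent, so the requirement holds and the selectability is $m(1)=1/2$.

This calculation has no slack for an edge with $x_e\approx0$, so it breaks as soon as the endpoints of such an edge are negatively correlated. We repair it by moving selection probability through time.

\textbf{Large edges select later.}
When $e$ arrives, it cannot already have used up its own endpoints. This gives $e$ a surplus of order $x_e$. We do not use the surplus to select $e$ more often, since that would harm its neighbors. Instead, we keep its total at $1/2$ and shift its selections to later times. At intermediate times, a vertex $u$ is then unmatched with probability exceeding $q(t)$ by an amount of order $\sum_{e\ni u}x_e^2$.

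\textbf{Negatively correlated edges select earlier.}
The negative correlation between $u$ and $v$ is at most of order $\sum_{e\ni u}x_e^2+\sum_{e\ni v}x_e^2$, and it builds up late. The edge $(u,v)$ can therefore use the extra room created above to collect early what it will miss at the end.

\subsection{Results for Edge Arrivals}

\begin{theorem}\label{thm:main}
Let $G$ be a triangle-free graph with fractional matching $x$. There is an RCRS which selects each edge $e$ with probability exactly $x_e/2$.
\end{theorem}

Complete bipartite graphs are triangle-free, so Theorem~\ref{thm:main} is \emph{tight} by the upper bound of \cite{MMG}. The scheme depends on exact probabilities of its own execution, but estimates suffice.

\begin{theorem}\label{thm:poly}
For each $\eps>0$, there is a $(1/2-\eps)$-selectable RCRS for triangle-free graphs which runs in time polynomial in the input size and $1/\eps$.
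\end{theorem}

By the reduction of \cite{FSZ,EFGT}, Theorem~\ref{thm:main} gives a $1/2$-competitive algorithm for prophet secretary matching under edge arrivals on triangle-free graphs.

\begin{remark}
We fall short of the full problem, as we prove nothing new for graphs with triangles. A common neighbor $w$ of $u$ and $v$ creates negative correlation of order $t^2x_{uw}x_{vw}$, while longer paths contribute only at order $t^4$. Our estimates are not sharp enough to absorb the $t^2$ term. We conjecture that $1/2$ is the answer for all simple graphs.
\end{remark}

\subsection{Techniques for Edge Arrivals}

\textbf{A correlation inequality for the greedy process.}
Our main tool, Lemma~\ref{lem:corr}, applies to the greedy algorithm with time-dependent attenuation. It says that at time $t$, the endpoints of $e$ are both unmatched with at least $\exp(-\Delta_et^4)$ times the product of their individual probabilities. To prove it, we delete both endpoints and write their survival probabilities as functionals of the remaining process. A maximum principle then controls how much the removal of one vertex can change such a functional. The resulting inequalities are linear even when the edge values are large, so $\Delta_e$ is an explicit sum over walks between the endpoints.

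\textbf{Keeping the errors local.}
A bound on each $\Delta_e$ is not enough. A vertex $u$ with tiny edge values has almost no surplus, even when its neighbors have large edges. If the edges of $u$ were selected early by an amount reflecting those large edges, then the other neighbors of $u$ would be starved. We therefore also bound the \emph{average} of $\Delta_e$ over the edges at $u$, in terms of the edge values at $u$ alone. This is a spectral estimate, and it uses that neighborhoods are independent sets.

\textbf{Exact selection without induction.}
Our feasibility lemma only assumes that no edge has been selected \emph{more} often than prescribed, which is easy to enforce. Thus we need no continuous induction, and discretization and sampling errors do not propagate.

\subsection{Further Discussion of Related Work}

\textbf{RCRS for edge arrivals.}
Lee and Singla \cite{LS} obtained the tight constant $1-1/\sfe$ for matroids. For matchings, Brubach, Grammel, Ma and Srinivasan \cite{BGMS} obtained $(1-\sfe^{-2})/2\approx0.432$. This was improved by Pollner, Roghani, Saberi and Wajc \cite{PRSW}, and then in \cite{MMG}. Ma, MacRury and Nuti \cite{MMN} settled the vanishing regime by reducing it to a Galton--Watson tree. They suggest adjusting such a scheme to handle large values, and our scheme can be seen as one such adjustment.

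\textbf{Exact selection and vertex arrivals.}
Exact selection for matchings is due to Ezra, Feldman, Gravin and Tang \cite{EFGT}. We take its continuous-time form, the function $q^2$, and the estimation of probabilities by simulation from \cite{MM}. That paper concerns vertex arrivals, where it is tight for bipartite graphs and approaches the tight bound as the odd girth grows. Attenuating large edges is used in \cite{BGMS,Fu,MMG}, and analyzing a vertex through the process on the graph without it is used in \cite{Fu,MM}. The martingale formula for covariances in Section~\ref{sec:corr} is classical.

\textbf{Other arrival models.}
For adversarial edge arrivals, the counterpart of the tree calculation gives $(3-\sqrt5)/2$. This is attained in the vanishing regime \cite{MMN}, and on bipartite graphs by the maximum-entropy method of Aminian, Niazadeh and Nuti \cite{ANN}. For offline schemes, see \cite{BZ,NV}.

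\section{Notation and Preliminaries}

Fix a triangle-free graph $G=(V,E)$ and a fractional matching $x$. Let $N(u)$ be the set of neighbors of $u$, and let $\partial(u)$ be the set of edges at $u$. A vertex is \emph{free} while it is unmatched. An edge is \emph{light} if $x_e\le1/2$, and \emph{heavy} otherwise.

Our schemes are specified by \emph{attenuation functions} $a_e:[0,1]\to[0,1]$. An active edge \emph{survives} independently with probability $a_e(Y_e)$, and a surviving edge is selected whenever both of its endpoints are free. The \emph{process on a subgraph} $H$ is the same algorithm, with the same randomness, applied only to the edges of $H$. For $e=(u,v)$, define
\begin{align*}
\zeta_e(t)&:=\bP[\text{$u$ and $v$ are free at time $t$ in the process on $G-e$}],\\
\pi_u^e(t)&:=\bP[\text{$u$ is free at time $t$ in the process on $G-e$}].
\end{align*}
The processes on $G$ and $G-e$ agree until $e$ is selected, and so
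\begin{equation}\label{eq:sel}
\bP[\text{$e$ is selected by time $t$}]=x_e\int_0^ta_e(s)\zeta_e(s)\,ds.
\end{equation}

The attenuation functions are \emph{admissible} if they are measurable and $a_e\le\bar a_e:=1/(1+x_e^2)$ for all $e$. Let $A_e(t):=\int_0^ta_e$ and $r_e:=x_ea_e/(1-x_eA_e)$. The time at which $e$ survives is distributed as the first ring of a Poisson clock of intensity $r_e$. Later rings would have no effect, since by then an endpoint of $e$ is matched. We may thus run every process from independent Poisson clocks, which makes the set of free vertices a Markov chain. We put $x_{uw}=r_{uw}=0$ for non-edges.

Let $\rho(t):=4/(4-t^2)$ and $\hx:=x/(1-x+x^2)$. Admissibility gives $r_e(t)\le x_e/(1+x_e^2-x_et)$, and also $\exp(\int_s^tr_e)=(1-x_eA_e(s))/(1-x_eA_e(t))$. Therefore
\begin{equation}\label{eq:rates}
r_e(t)\le\min\{\rho(t)x_e,\hx_e\},\qquad \exp\Big(\int_s^tr_e\Big)\le1+(t-s)\hx_e.
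\end{equation}
We measure the size of an edge using
\[
\phi(x):=(1-x)\hx^2,\qquad \chi(x):=\tfrac12(1-x)\big(\hx^2+x^2\mathbf 1[x\le\tfrac12]\big),\qquad \eta_u^e:=\sum_{f\in\partial(u)\setminus\{e\}}\phi(x_f).
\]
The propositions of this section are elementary, and we prove them in Appendix~\ref{app}.

\begin{proposition}\label{prop:phi}
For $x\in[0,1]$, we have $x\le\hx\le\min\{1,\frac43x\}$, $\phi(x)\le\min\{\frac49x,\,1.14x^2\}$, and $\chi(x)\le\min\{\frac{25}{72}x,\,x^2\}$.
\end{proposition}

We can now state the correlation inequality, which is proven in Section~\ref{sec:corr}.

\begin{lemma}[Correlation Inequality]\label{lem:corr}
There are numbers $\Delta_e\ge0$, depending only on $(G,x)$, with the following properties.
\begin{enumerate}
\item[(i)] For all admissible attenuation functions, all $e=(u,v)$ and all $t\in[0,1]$,
\[
\zeta_e(t)\ge\pi_u^e(t)\,\pi_v^e(t)\exp(-\Delta_et^4).
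\]
\item[(ii)] For each $e=(u,v)$, we have $\Delta_e\le0.255(\eta_u^e+\eta_v^e)$. In particular, $\Delta_e\le\frac{17}{75}(1-x_e)$.
\item[(iii)] For each vertex $u$, we have $\sum_{e\in\partial(u)\text{ light}}x_e\Delta_e\le0.68\sum_{e\in\partial(u)}\chi(x_e)$.
\end{enumerate}
\end{lemma}

\subsection{Selection Functions for Triangle-free Graphs}

Define the following functions on $[0,1]$:
\[
\gamma(t):=\frac{t(1-t)}{(1+t)^2},\qquad \Theta(t):=\frac{3t+t^2}{4}\gamma(t),\qquad P(t):=\tfrac32-\tfrac32t^2-t^3,\qquad h:=0.26\,\gamma P^+.
\]
For an edge $e$, write $\delta_e:=1-x_e$ and let
\[
B_e(t):=\begin{cases}m(t)-0.68\,x_e\gamma(t)&\text{if $e$ is light,}\\[4pt] \dfrac{1-\sfe^{-2\delta_et}}{2(1-\sfe^{-2\delta_e})}&\text{if $e$ is heavy,}\end{cases}
\qquad
C_e:=\begin{cases}B_e+\Delta_e\Theta&\text{if $e$ is light,}\\[4pt] B_e&\text{if $e$ is heavy.}\end{cases}
\]
When $x_e=1$, we read $B_e(t)=t/2$. The \emph{selection function} of $e$ is $c_e:=C_e'$. Note that $C_e(0)=0$ and $C_e(1)=1/2$. In the language of Section~\ref{sec:framework}, $m-B_e$ is the amount which $e$ postpones, and $\Delta_e\Theta$ is the amount which it collects early. The function $h$ measures the room left over.

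\begin{proposition}\label{prop:sched}
The following hold on $[0,1]$.
\begin{enumerate}
\item[(a)] $x_e(m-B_e)\ge0.68\,\chi(x_e)\Theta+\phi(x_e)h$ for each edge $e$, and $B_e\le m$.
\item[(b)] $\Theta'+q^2t^4\le qh/0.26$, and $h/q\le0.39\,t(1-t)^2$.
\item[(c)] $\Theta\le m\cdot\min\{0.15,\,t(1-t)\}$, and $\int_0^t\rho(s)m(s)\,ds\le0.7\,t\,m(t)$.
\item[(d)] $c_e\ge1/11$ for each edge $e$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:light}
Let $x\in(0,\frac12]$, $t\in[0,1]$ and $D:=t\,(1.034\,\sfe^{-0.7(1-x)t}-0.07)$. Then $0\le D\le t$, and
\[
2\ln(1+xD)-\ln(1+x^2)-0.052\,x(1-t)\ge0.68\,x\,(4m(t)-1).
\]
\end{proposition}

\section{General Framework for Proving Theorem \ref{thm:main}}

Our RCRS uses the attenuation functions
\begin{equation}\label{eq:att}
a_e(t):=\min\{\bar a_e,\;c_e(t)/\zeta_e(t)\}.
\end{equation}
This definition is recursive, because $\zeta_e(t)$ depends on the attenuation functions before time $t$. To make sense of it, take as unknowns the values $A_e(t)$ and the laws of the free sets of the processes on $G-e$, for all $e\in E$. Substituting \eqref{eq:att} into $A_e'=a_e$ and the forward equations of these chains gives a finite system of ordinary differential equations. Along any solution $x_fA_f\le1/2$ for all $f$, and so $\zeta_e\ge\prod_f(1-x_fA_f)\ge2^{-|E|}$. The system is Lipschitz on this region, so it has a unique solution on $[0,1]$.

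\begin{algorithm}[H]
\caption{Time-shifted RCRS}\label{alg}
\begin{algorithmic}[1]
\Require triangle-free $G=(V,E)$ and fractional matching $x$
\Ensure a matching $\mathcal M$ of active edges
\State Compute $(\Delta_e)_{e\in E}$, $(c_e)_{e\in E}$ and the functions \eqref{eq:att}, and set $\mathcal M\gets\emptyset$.
\For{edges $e$ in increasing order of $Y_e$}
\If{$e$ is active and both of its endpoints are free}
\State Add $e$ to $\mathcal M$ with probability $a_e(Y_e)$.
\EndIf
\EndFor
\State \Return $\mathcal M$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Feasibility]\label{lem:feas}
Suppose that the attenuation functions are admissible, and that $a_f\zeta_f\le c_f$ on $[0,t]$ for all $f\in E$. Then $\bar a_e\zeta_e(t)\ge c_e(t)$ for all $e\in E$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main} using Lemma \ref{lem:feas}]
The functions \eqref{eq:att} satisfy the hypothesis of the lemma by construction. Hence the minimum in \eqref{eq:att} always equals its second term, and $a_e\zeta_e=c_e$. By \eqref{eq:sel}, Algorithm~\ref{alg} selects $e$ with probability $x_eC_e(1)=x_e/2$.
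\end{proof}

\subsection{Proving Lemma \ref{lem:feas}}

Fix $e=(u,v)$ and $t$, and abbreviate $x:=x_e$ and $\delta:=1-x$. Functions written without an argument are evaluated at $t$. We first bound $\pi_u^e$, and then apply Lemma~\ref{lem:corr}. Let
\[
w(s):=\exp\Big(-\delta\int_s^t\rho\Big).
\]

\begin{lemma}\label{lem:single}
Under the hypothesis of Lemma~\ref{lem:feas},
\[
\pi_u^e(t)\ge1-\sum_{f\in\partial(u)\setminus\{e\}}x_fC_f(t)-x\int_0^tC_e(s)w'(s)\,ds.
\]
\end{lemma}

\begin{proof}
There are two disjoint ways for $u$ to be free at time $t$ in the process on $G-e$. The first is that $u$ is free at time $t$ in the process on $G$. By \eqref{eq:sel}, this has probability $1-\sum_{f\in\partial(u)}x_f\int_0^ta_f\zeta_f$. The second is that $e$ is selected at some time $s\le t$ in the process on $G$, and no other clock at $u$ rings during $(s,t]$. By \eqref{eq:poly} and \eqref{eq:rates}, this has probability at least $x\int_0^ta_e\zeta_ew$. Adding the two gives
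\[
\pi_u^e(t)\ge1-\sum_{f\in\partial(u)\setminus\{e\}}x_f\int_0^ta_f\zeta_f-x\int_0^ta_e\zeta_e(1-w).
\]
Now use $a_f\zeta_f\le c_f$ in every term, and integrate the last term by parts.
\end{proof}

By Lemma~\ref{lem:corr}(ii) and Proposition~\ref{prop:sched}(a),(c), every edge $f$ satisfies
\begin{equation}\label{eq:Cup}
C_f\le m+\tfrac{17}{75}\Theta\le m\cdot\min\{1.034,\;1+\tfrac7{30}t(1-t)\}.
\end{equation}

\textbf{Light edges.}
Suppose $x\le1/2$. Apply Proposition~\ref{prop:sched}(a) to each $f\in\partial(u)\setminus\{e\}$, and apply Lemma~\ref{lem:corr}(iii) to the terms $\Delta_f\Theta$. All terms $\chi(x_f)$ with $f\ne e$ cancel, which leaves
\[
\sum_{f\in\partial(u)\setminus\{e\}}x_fC_f\le\delta m+0.68\,\chi(x)\Theta-\eta_u^eh\le\delta m+0.036\,xm-\eta_u^eh.
\]
The last step uses $\chi(x)\le\frac{25}{72}x$ and $\Theta\le0.15m$. Next, Jensen's inequality for the probability density $m'(s)/m(t)$ on $[0,t]$ and Proposition~\ref{prop:sched}(c) give
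\[
\int_0^twm'\ge m\exp\Big(-\frac{\delta}{m}\int_0^t\rho(s)m(s)\,ds\Big)\ge m\,\sfe^{-0.7\delta t}.
\]
Thus \eqref{eq:Cup} implies $\int_0^tC_ew'\le1.034\int_0^tmw'\le1.034\,m(1-\sfe^{-0.7\delta t})$. Since $m=tq$, Lemma~\ref{lem:single} yields
\[
\pi_u^e\ge q\,(1+xD+\beta_u),\qquad\text{where }\beta_u:=\eta_u^eh/q,
\]
and $D$ is as in Proposition~\ref{prop:light}. The same bound holds for $v$.

Since $\eta_u^e\le\frac49$, Proposition~\ref{prop:sched}(b) gives $\beta_u\le0.1734\,t(1-t)^2$. Hence $\beta_u\le0.026$ and $D\beta_u\le0.026(1-t)$. It follows that
\begin{align*}
\ln(1+xD+\beta_u)&\ge\ln(1+xD)+(1-xD)\beta_u-\tfrac12\beta_u^2\\
&\ge\ln(1+xD)-0.026\,x(1-t)+0.987\beta_u.
\end{align*}
We now use Lemma~\ref{lem:corr}(i), the inequality $y\ge1+\ln y$, and Proposition~\ref{prop:light}:
\[
\frac{\bar a_e\zeta_e}{q^2}\ge1+0.68\,x(4m-1)+0.987(\beta_u+\beta_v)-\Delta_et^4.
\]
As $0.987\cdot0.26\ge0.255$, Lemma~\ref{lem:corr}(ii) and Proposition~\ref{prop:sched}(b) show that
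\[
0.987(\beta_u+\beta_v)\ge\frac{\Delta_eh}{0.26\,q}\ge\Delta_e\Big(\frac{\Theta'}{q^2}+t^4\Big).
\]
Finally, $m'=q^2$ and $\gamma'=q^2(1-4m)$. So $\bar a_e\zeta_e\ge m'-0.68\,x\gamma'+\Delta_e\Theta'=c_e$.

\textbf{Heavy edges.}
Suppose $x>1/2$, so that $\delta<1/2$. Here $C_e\le m$ and $w'\le\delta\rho$. Lemma~\ref{lem:single}, \eqref{eq:Cup} and Proposition~\ref{prop:sched}(c) give
\[
\pi_u^e\ge1-\delta L,\qquad\text{where }L:=m\big(1+\tfrac7{30}t(1-t)+0.7(1-\delta)t\big).
\]
Let $b:=t-\frac7{60}t^4$. We claim that $L\le b-\delta b^2/2$. Both sides are affine in $\delta$, so it suffices to check $\delta=0$ and $\delta=1/2$. At $\delta=0$,
\[
L=t-t^2\,\frac{\frac1{15}+\frac7{30}t}{1+t}\le t-\tfrac7{60}t^3\le b.
\]
At $\delta=1/2$,
\[
L=t-t^2\,\frac{\frac5{12}+\frac7{30}t}{1+t}\le t-0.325t^2\le t-\tfrac14t^2-\tfrac7{60}t^4\big(1-\tfrac12t+\tfrac7{240}t^4\big)=b-\tfrac14b^2,
\]
where the second inequality uses $t^2(1-t/2)\le1/2$. Thus $\pi_u^e\ge1-\delta b+\delta^2b^2/2\ge\sfe^{-\delta b}$, and likewise for $v$. Since $\Delta_e\le\frac7{30}\delta$, Lemma~\ref{lem:corr}(i) gives $\zeta_e\ge\sfe^{-2\delta t}$.

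If $\delta=0$, then $\bar a_e\zeta_e=1/2=c_e$. Otherwise, as $\delta\le1/2$,
\[
1-\sfe^{-2\delta}\ge2\delta-2\delta^2+\tfrac43\delta^3-\tfrac23\delta^4\ge\delta(2-2\delta+\delta^2)=\delta/\bar a_e.
\]
Hence $c_e=\delta\sfe^{-2\delta t}/(1-\sfe^{-2\delta})\le\bar a_e\zeta_e$. This proves Lemma~\ref{lem:feas}.\qed

\section{Proving Lemma \ref{lem:corr}}\label{sec:corr}

Fix $e=(u,v)$, a time $t\in(0,1]$, and admissible attenuation functions. Let $G_0$ be $G$ with both $u$ and $v$ deleted, and let $S_s$ be the set of free vertices at time $s$ in the process on $G_0$. Let $X=(x_{ab})$ be the weighted adjacency matrix of $G_0$, and let $Q$ be its signless Laplacian:
\[
\ip{\alpha}{Q\beta}=\sum_{(a,b)\in E(G_0)}x_{ab}(\alpha_a+\alpha_b)(\beta_a+\beta_b).
\]
By \eqref{eq:poly}, the spectrum of $X$ lies in $[-1,1]$, and $0\preceq Q\preceq I+X$. Let $\hx^u$ be the vector $(\hx_{ua})_{a\in V(G_0)}$. Inequalities between vectors are entrywise. Everything we define for $u$ is defined for $v$ in the same way.

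\subsection{Removing the Endpoints}

For $s\le t$ and $S\subseteq V(G_0)$, let
\[
U^u_s:=\exp\Big(-\int_0^s\sum_{a\in S_{s'}}r_{ua}(s')\,ds'\Big),\qquad f^u_s(S):=\E\big[U^u_t/U^u_s\mid S_s=S\big],
\]
where the conditioning means that the chain is started from $S$ at time $s$. Then $U_s^uf_s^u(S_s)$ is a martingale.

In the process on $G-e$, both $u$ and $v$ remain free exactly when none of their clocks rings at a moment when its other endpoint is free in the process on $G_0$. These clocks are independent of $(S_s)$, so
\begin{equation}\label{eq:zeta}
\zeta_e(t)=\E[U^u_tU^v_t].
\end{equation}
In the same way, $\pi_u^e(t)$ is the expectation of $U_t^u$ when the free set is taken from the process on $G-u$. On $V(G_0)$, that process agrees with $(S_s)$ until $v$ is matched. Given the past of $(S_s)$, the vertex $v$ is matched to $a\in S_s$ at time $s$ with density $r_{va}(s)U^v_s$. The free set then evolves as the chain on $G_0$ started from $S_s-a$. Therefore
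\begin{equation}\label{eq:pi}
\pi_u^e(t)=\E[U_t^u]+\int_0^t\E\Big[U^u_sU^v_s\sum_{a\in S_s}r_{va}(s)\big(f^u_s(S_s-a)-f^u_s(S_s)\big)\Big]ds.
\end{equation}

\subsection{Bounding the Influence of a Vertex}

For $a\in S$, let $\theta_a(S):=f^u_s(S-a)/f^u_s(S)$. Let $p_a(s)$ and $n_a(s)$ be the smallest non-negative numbers such that
\[
\frac1{1+n_a(s)}\le\theta_a(S)\le1+p_a(s)\qquad\text{for all }S\ni a.
\]

\begin{lemma}\label{lem:infl}
For all $s\le t$,
\[
n(s)\le\int_s^t\rho(s')Xp(s')\,ds',\qquad p(s)\le(t-s)\hx^u+\int_s^t(1+s'-s)\rho(s')Xn(s')\,ds'.
\]
In the coordinates $a\notin N(u)$, the factor $1+s'-s$ can be omitted.
\end{lemma}

\begin{proof}
Write $f$ for $f_s^u$, and use a dot for $-\partial/\partial s$. We have $f_t^u\equiv1$, and the backward equation is
\[
\dot f(S)=-f(S)\sum_{a\in S}r_{ua}+\sum_{g\subseteq S}r_g\big(f(S\setminus g)-f(S)\big),
\]
where $g$ ranges over edges. Subtracting the logarithmic derivatives at $S-a$ and at $S$ gives
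\[
\frac{\dot\theta_a(S)}{\theta_a(S)}=r_{ua}+\sum_{b\in S}r_{ab}\big(1-\theta_a(S)\theta_b(S-a)\big)+\sum_{g\subseteq S-a}r_g\frac{f(S\setminus g)}{f(S)}\Big(\frac{\theta_a(S\setminus g)}{\theta_a(S)}-1\Big).
\]
The functions $p_a$ and $n_a$ are maxima of finitely many Lipschitz functions, one of which is $0$. Almost everywhere, their derivatives are those of a function attaining the maximum.

If $\theta_a(S)=1+p_a$, then the last sum is at most $0$, and
\[
\dot p_a\le(1+p_a)r_{ua}+\sum_{b\in S}r_{ab}\frac{(1+p_a)(n_b-p_a)}{1+n_b}\le(1+p_a)r_{ua}+\sum_br_{ab}n_b.
\]
If $1/\theta_a(S)=1+n_a$, then the last sum is at least $0$, and
\[
\dot n_a\le\sum_{b\in S}r_{ab}(p_b-n_a)\le\sum_br_{ab}p_b.
\]
The final bounds are non-negative, so they also hold when the maximum is attained by $0$. Integrating from $t$ down to $s$ gives the claim for $n$, as well as
\[
p_a(s)\le\sfe^{\int_s^tr_{ua}}-1+\int_s^t\sfe^{\int_s^{s'}r_{ua}}\sum_br_{ab}(s')n_b(s')\,ds'.
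\]
The claim for $p$ now follows from \eqref{eq:rates} and $\hx_{ua}\le1$.
\end{proof}

We remove $\rho$ by a change of time. Let $\kappa:=1.1$, which exceeds $\int_0^1\rho=\ln3$, and put
\[
z(s):=\frac1{\ln3}\int_s^t\rho(s'/t)\,ds'.
\]
Then $z$ decreases from $t$ to $0$. Since $\rho$ is increasing and at least $1$, we have $t-s\le z(s)$ and $ds\le\rho(s)\,ds\le\kappa|dz|$. For $z\in[0,1]$, let the vectors $\bar n^u$ and $\bar y^u$ solve
\begin{equation}\label{eq:volt}
\bar n^u(z)=\kappa\int_0^zX\big(z'\hx^u+\bar y^u(z')\big)dz',\qquad \bar y^u(z)=\kappa\int_0^z\big(1+\kappa(z-z')\big)X\bar n^u(z')\,dz',
\end{equation}
and let
\[
\bar p^u(z):=z\hx^u+(1+1.14z)\bar y^u(z),\qquad \bar b^u(z):=\kappa\int_0^zX\bar n^u(z')\,dz'.
\]
These vectors depend only on $(G,x)$. All kernels in \eqref{eq:volt} are non-negative, so iterating Lemma~\ref{lem:infl} shows that, with $z=z(s)$,
\begin{equation}\label{eq:major}
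n(s)\le\bar n^u(z),\qquad p(s)\le z\hx^u+\bar y^u(z),\qquad p_a(s)\le\bar b^u_a(z)\ \text{ for }a\notin N(u).
\end{equation}

Let $\nu(z)$ and $\upsilon(z)$ solve the scalar version of \eqref{eq:volt}, in which $X$ and $\hx^u$ are replaced by $1$. Then
\begin{equation}\label{eq:scalar}
\nu(z)\le0.55z^2+0.074z^4,\qquad\upsilon(z)\le0.21z^3+0.07z^4\le0.28z^3.
\end{equation}
Indeed, substituting the two polynomials into the right-hand sides of \eqref{eq:volt} gives at most
\[
0.55z^2+0.0578z^4+0.0154z^5\qquad\text{and}\qquad0.2017z^3+0.0555z^4+0.0163z^5+0.003z^6,
\]
which are no larger on $[0,1]$. The rows of $X$ sum to at most $1$ and $\hx^u\le1$, so every entry of $\bar y^u(z)$ is at most $\upsilon(z)\le0.28z$.

\subsection{Bounding the Correlation}

Define
\[
\Delta_e:=\kappa\int_0^1\Big(\ip{\bar n^u}{Q\bar p^v}+\ip{\bar p^u}{Q\bar n^v}+\ip{\hx^v}{\bar b^u}+\ip{\hx^u}{\bar b^v}\Big)dz.
\]

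\begin{proof}[Proof of Lemma \ref{lem:corr}(i)]
Since $G$ is triangle-free, no neighbor of $v$ is in $N(u)$. In \eqref{eq:pi}, use $U_s^v\le1$, $r_{va}\le\hx_{va}$, the last bound of \eqref{eq:major}, and $\E[U_s^uf_s^u(S_s)]=\E[U_t^u]$. This gives
\begin{equation}\label{eq:pi2}
\pi_u^e(t)\le\E[U_t^u]\exp\Big(\kappa\int_0^t\ip{\hx^v}{\bar b^u}\,dz\Big),
\end{equation}
and symmetrically for $v$.

Next, let $\Phi(s):=\E[U^u_sf^u_s(S_s)\,U^v_sf^v_s(S_s)]$. Then $\Phi(0)=\E[U_t^u]\E[U_t^v]$, and $\Phi(t)=\zeta_e(t)$ by \eqref{eq:zeta}. For an edge $g\subseteq S_s$, let $J_g^u:=f_s^u(S_s\setminus g)/f_s^u(S_s)-1$. The product of two martingales drifts only through their common jumps, so for almost every $s$,
\[
\Phi'(s)=\E\Big[U^u_sf^u_s(S_s)\,U^v_sf^v_s(S_s)\sum_{g\subseteq S_s}r_g(s)J_g^uJ_g^v\Big].
\]
For $g=(a,b)$, we have $1+J_g^u=\theta_a(S_s)\theta_b(S_s-a)$, and so $-(n_a+n_b)\le J^u_g\le p_a+p_b+p_ap_b$. Triangle-freeness gives $\hx_{ua}\hx_{ub}=0$. Hence \eqref{eq:major} implies
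\[
p_ap_b\le z(\bar y^u_a+\bar y^u_b)+\bar y^u_a\bar y^u_b\le1.14z(\bar y^u_a+\bar y^u_b),
\]
and therefore $-(\bar n_a^u+\bar n_b^u)\le J_g^u\le\bar p_a^u+\bar p_b^u$. The product $J_g^uJ_g^v$ is negative only when its factors have opposite signs. Summing over $g$,
\[
\Phi'(s)\ge-\rho(s)\big(\ip{\bar n^u}{Q\bar p^v}+\ip{\bar p^u}{Q\bar n^v}\big)\Phi(s).
\]
Integrate this and combine it with \eqref{eq:pi2}. We get $\zeta_e(t)\ge\pi_u^e(t)\pi_v^e(t)\exp(-\Delta_e(t))$, where $\Delta_e(t)$ is the integral defining $\Delta_e$, taken over $[0,t]$. Its integrand is a power series in $z$ with non-negative coefficients and no terms of degree below $3$. Thus $\Delta_e(t)\le t^4\Delta_e$.
\end{proof}

\subsection{Summing over Walks}

Iterating \eqref{eq:volt} expresses $\bar n^u$ through the vectors $X^i\hx^u$ with $i$ odd, and $\bar y^u,\bar b^u$ through those with $i\ge2$ even. Hence there are absolute constants $\lambda_{ij},\mu_j\ge0$ such that
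\begin{equation}\label{eq:walks}
\Delta_e=\sum_{i,j\ge0}\lambda_{ij}\ip{X^i\hx^u}{QX^j\hx^v}+\sum_{j\ge1}\mu_j\ip{\hx^u}{X^{2j}\hx^v}.
\end{equation}
Their sums are obtained from the scalar system. Using $\nu'=\kappa(z+\upsilon)$ and \eqref{eq:scalar},
\begin{align*}
\sum_{i,j}\lambda_{ij}&=\nu(1)^2+2.28\,\kappa\int_0^1z\nu\upsilon\,dz\le0.624^2+2.508\cdot0.28\Big(\frac{0.55}7+\frac{0.074}9\Big)\le0.451,\\
\frac12\sum_j\mu_j&=\kappa^2\int_0^1\!\!\int_0^z\nu(z')\,dz'dz\le1.21\Big(\frac{0.55}{12}+\frac{0.074}{30}\Big)\le0.059.
\end{align*}
Therefore
\begin{equation}\label{eq:total}
\sum_{i,j}\lambda_{ij}+\frac12\sum_j\mu_j\le0.51.
\end{equation}
For a vector $\beta$ supported on $N(u)$, write $\|\beta\|_u^2:=\sum_w(1-x_{uw})\beta_w^2$.

\begin{lemma}\label{lem:spec}
Let $X$ and $Q$ be the matrices of any subgraph of $G-u$, and let $\beta$ be supported on $N(u)$. Then for all $i\ge0$ and $j\ge1$,
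\[
\ip{X^i\beta}{QX^i\beta}\le\|\beta\|_u^2,\qquad\ip{\beta}{X^{2j+1}\beta}\le\tfrac12\|\beta\|_u^2.
\]
\end{lemma}

\begin{proof}
The set $N(u)$ is independent, and row $w$ of $X$ sums to at most $1-x_{uw}$. This proves the first bound for $i=0$, and it shows that $\xi:=X\beta$ vanishes on $N(u)$. Let $d_a:=\sum_{w\in N(u)}X_{aw}$. Then $\ip{\xi}{X\xi}\le\sum_a(1-d_a)\xi_a^2$, and Cauchy--Schwarz gives $\xi_a^2\le d_a\sum_wX_{aw}\beta_w^2$. Since $(2-d_a)d_a\le1$,
\[
\ip{\xi}{(I+X)\xi}\le\sum_a\sum_wX_{aw}\beta_w^2\le\|\beta\|_u^2.
\]
The remaining bounds follow from $Q\preceq I+X$. Indeed, for $y\in[-1,1]$ and $i,j\ge1$, we have $y^{2i-2}(1+y)\le1+y$ and $y^{2j-1}\le(1+y)/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:corr}(ii)]
We have $\|\hx^u\|_u^2=\eta_u^e$. By Cauchy--Schwarz for $Q$ and Lemma~\ref{lem:spec}, each inner product in the first sum of \eqref{eq:walks} is at most $\sqrt{\eta_u^e\eta_v^e}\le\frac12(\eta_u^e+\eta_v^e)$. For the second sum, note that $\hx^u$ and $\hx^v$ have disjoint supports. Applying Cauchy--Schwarz to each row of $X$,
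\[
\ip{\hx^u}{X^{2j}\hx^v}\le\tfrac14\|X^j(\hx^u+\hx^v)\|^2\le\tfrac14\|X(\hx^u+\hx^v)\|^2\le\tfrac14(\eta_u^e+\eta_v^e).
\]
The first claim now follows from \eqref{eq:total}. The second holds because $\eta_u^e,\eta_v^e\le\frac49(1-x_e)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:corr}(iii)]
All entries in \eqref{eq:walks} are non-negative. So the right-hand side can only increase if $X$ and $Q$ are taken to be the matrices of $G-u$, and $\hx^u$ is extended to all of $N(u)$. After this change, only $\hx^v$ depends on $v$. Let $\alpha_v:=x_{uv}$ if $(u,v)$ is a light edge, and $\alpha_v:=0$ otherwise. By Proposition~\ref{prop:phi}, $\sum_v\alpha_v\hx^v\le\frac43X\alpha$. Hence
\[
\sum_{e\in\partial(u)\text{ light}}x_e\Delta_e\le\frac43\Big(\sum_{i,j}\lambda_{ij}\ip{X^i\hx^u}{QX^{j+1}\alpha}+\sum_j\mu_j\ip{\hx^u}{X^{2j+1}\alpha}\Big).
\]
Let $\Sigma:=\sum_{e\in\partial(u)}\chi(x_e)=\frac12(\|\hx^u\|_u^2+\|\alpha\|_u^2)$. By Lemma~\ref{lem:spec}, each inner product in the first sum is at most $\Sigma$. For the second sum, let $\beta:=(\hx^u+\alpha)/2$. Since $\hx^u-\alpha\ge0$,
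\[
\ip{\hx^u}{X^{2j+1}\alpha}\le\ip{\beta}{X^{2j+1}\beta}\le\tfrac12\|\beta\|_u^2\le\tfrac12\Sigma.
\]
By \eqref{eq:total}, the total is at most $\frac43\cdot0.51\,\Sigma=0.68\,\Sigma$.
\end{proof}

\section{Proving Theorem \ref{thm:poly}}

Assume $\eps<1/2$ and let $\tau:=\eps/35$. The functions $c_e$ have an absolute Lipschitz constant. So do the functions $\zeta_e$, by \eqref{eq:rates}, and these are also non-increasing. Split $[0,1]$ into $T=O(1/\tau)$ phases, so that each of these functions varies by at most $\tau/2$ within a phase. The coefficients in \eqref{eq:walks} decay factorially, so $\Delta_e$, and hence $c_e$, can be approximated in polynomial time.

We define piecewise constant attenuation functions, one phase at a time. For the phase starting at $t_j$ and each edge $e$, compute a number $\tilde c_e$ which lies in $[c_e(t)-\tau,c_e(t)]$ for all $t$ in the phase. Estimate $\zeta_e(t_j)$ from $O(\tau^{-2}\log(T|E|/\tau))$ simulated runs of the process on $G-e$, using the attenuation functions already fixed. Let $\tilde\zeta_e$ be the estimate plus $\tau$. On this phase, set $a_e:=\min\{\bar a_e,\tilde c_e/\tilde\zeta_e\}$.

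By Hoeffding's inequality and a union bound, with probability at least $1-\tau$ we have $\zeta_e(t_j)\le\tilde\zeta_e\le\zeta_e(t_j)+2\tau$ for all edges and phases. Condition on any such outcome of the simulations, which are independent of the real execution. Then $a_e\zeta_e\le c_e$ on $[0,1]$ for all $e$. Lemma~\ref{lem:feas} and Proposition~\ref{prop:sched}(d) give $1\ge\bar a_e\zeta_e\ge c_e\ge1/11$, and so
\[
a_e\zeta_e\ge\min\Big\{c_e,\;(c_e-\tau)\frac{\zeta_e}{\zeta_e+3\tau}\Big\}\ge c_e-34\tau.
\]
By \eqref{eq:sel}, the selectability is at least $(1-\tau)(\frac12-34\tau)\ge\frac12-\eps$.\qed

\appendix
\section{Deferred Proofs}\label{app}

\subsection{Proof of Proposition \ref{prop:phi}}

Let $y:=x(1-x)\le1/4$. Then $\hx=x/(1-y)$, which gives $x\le\hx\le\frac43x$, and $\hx\le1$ is equivalent to $(1-x)^2\ge0$. Next, $\phi(x)/x=y/(1-y)^2\le\frac49$, and so $\chi(x)/x\le\frac12(\frac49+\frac14)=\frac{25}{72}$. The ratio $\phi(x)/x^2=(1-x)/(1-x+x^2)^2$ is maximized at $x=(5-\sqrt{13})/6$, where it is below $1.138$. Finally, $\chi(x)\le x^2$ follows from
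\[
1-x\le(1+x^3)(1-x+x^2)=(1+x)(1-x+x^2)^2.
\]

\subsection{Proof of Proposition \ref{prop:sched}}

Write $\vartheta:=(3t+t^2)/4$, so that $\Theta=\vartheta\gamma$.

\textbf{(a), light edges.}
We have $2(1-\vartheta)-P=(1-t)(\frac12-t)+t^3$. This is non-negative for $t\le\frac12$, and at least $-\frac1{16}+\frac18$ for $t\ge\frac12$. So $P^+\le2(1-\vartheta)$, and by Proposition~\ref{prop:phi},
\[
0.68\,\chi(x_e)\Theta+\phi(x_e)h\le x_e^2\gamma\big(0.68\vartheta+1.14\cdot0.52(1-\vartheta)\big)\le0.68\,x_e^2\gamma=x_e(m-B_e).
\]

\textbf{(a), heavy edges.}
The function $2B_e$ is the distribution function of a density proportional to $\sfe^{-2\delta_et}$ on $[0,1]$, so it increases with $\delta_e$. Hence $B_e\le B:=(1-\sfe^{-t})/(2-2\sfe^{-1})$. Since $B^{(4)}<0$, the function $B$ lies below its cubic Hermite interpolant at $0$ and $1$. As $B'(0)\le0.791$ and $B'(1)\ge0.2909$, this gives
\[
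B\le\tfrac t2+t(1-t)(0.291-0.0819t).
\]
Using $m-t/2=\gamma(1+t)/2$ and $t(1-t)=\gamma(1+t)^2$, we obtain $m-B_e\ge\gamma G$, where $G(t):=0.208-0.127t^2+0.082t^3$. Because $\chi(x_e)=\phi(x_e)/2$ and $\phi(x_e)\le\frac49x_e$, it remains to show that $G\ge\frac49(0.34\vartheta+0.26P^+)$. Where $P\le0$, this holds since $G\ge0.163$. Where $P\ge0$, the difference of the two sides is at least $0.0346-0.114t+0.197t^3$. This is non-negative by the AM--GM inequality, which gives $0.0173+0.0173+0.197t^3\ge0.116t$.

In both cases $B_e\le m$.

\textbf{(b).}
Differentiating gives the identity
\begin{equation}\label{eq:thetaid}
\frac{\Theta'}{q^2}+t^4=\frac{t(1-t)}{1+t}P=\frac{\gamma P}{q},
\end{equation}
which implies the first bound. The second follows from $P^+\le\frac32(1-t^2)$.

\textbf{(c).}
We have $\Theta/m=\vartheta(1-t)/(1+t)\le t(1-t)$. The bound $\Theta/m\le0.15$ is equivalent to $t^3+2t^2-2.4t+0.6\ge0$. The left-hand side equals $t(t-0.45)^2+2.9t^2-2.6025t+0.6$, and this quadratic has negative discriminant. Next,
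\[
\frac1{t\,m(t)}\int_0^t\rho(s)m(s)\,ds=\int_0^1\rho(ty)\frac{y(1+t)}{1+ty}\,dy
\]
is increasing in $t$. At $t=1$ it equals $4\ln\frac32-\frac43\ln2<0.7$.

\textbf{(d).}
By \eqref{eq:thetaid}, $\Theta'/q^2\ge-\frac54$. So a light edge has $c_e\ge q^2(1-0.34-\frac{17}{75}\cdot\frac54)\ge\frac1{11}$. A heavy edge has $c_e\ge\frac12\sfe^{-1}$.

\subsection{Proof of Proposition \ref{prop:light}}

The definition of $D$ gives $0.44t\le D\le t$, and so $\partial_xD=0.7t(D+0.07t)\le0.82D$.

We first reduce to $x=1/2$. Let $y:=D/(1+xD)$. Since $\ln(1+xD)\ge xy+(xy)^2/2$,
\[
\partial_x\,\frac{2\ln(1+xD)}{x}\le\frac{2\,\partial_xD}{1+xD}-y^2\le1.64y-y^2\le0.68.
\]
On the other hand, for $x\le1/2$,
\[
\partial_x\,\frac{\ln(1+x^2)}x=\frac2{1+x^2}-\frac{\ln(1+x^2)}{x^2}\ge\frac2{1+x^2}-\frac1{\sqrt{1+x^2}}\ge0.7.
\]
So after dividing the claimed inequality by $x$, its left-hand side decreases in $x$ and its right-hand side is constant. It suffices to take $x=1/2$, where the claim reads $L(t)\ge R(t)$ with
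\begin{align*}
L(t)&:=4\ln\Big(1+\tfrac t2\big(1.034\,\sfe^{-0.35t}-0.07\big)\Big)-2\ln\tfrac54-0.052(1-t),\\
R(t)&:=2.04-\frac{2.72}{1+t}.
\end{align*}
The function $L$ is concave on $[0,1]$, so it lies above its chords. On $[t_0,t_0+\frac14]$, the function $R$ exceeds its chord by at most $|R''(t_0)|/128$. Direct evaluation gives the following bounds.
\begin{center}
\begin{tabular}{l|ccccc}
$t_0$ & $0$ & $1/4$ & $1/2$ & $3/4$ & $1$\\ \hline
$L(t_0)-R(t_0)$ is at least & $0.18$ & $0.066$ & $0.028$ & $0.017$ & $0.012$\\
$|R''(t_0)|/128$ is at most & $0.043$ & $0.022$ & $0.013$ & $0.008$ &
\end{tabular}
\end{center}
On each of the four intervals, $L-R$ exceeds the chord error at both endpoints. Hence $L\ge R$ on $[0,1]$.\qed

\end{document}
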